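# A second-moment proof of quantitative homogenization for the critical long-range random conductance model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bou-Rabee and Dario proved that the heat equation of the critical long-range random conductance model homogenizes at rate $|\ln\varepsilon|^{-1/2}$, with Gaussian tails. We give a shorter proof, whose probabilistic part is one variance computation and Markov's inequality. It needs only pairwise uncorrelated conductances, and its bound is uniform in time. In a separate section, the same computation gives the rate $|\ln\varepsilon|^{-1}$ in expectation.

## 1. Introduction

### The model

Let $d\ge1$ and $\lambda\in(0,1]$. To each unordered pair of distinct points of $\mathbb Z^d$, attach a random conductance $\mathbf a(\{x,y\})\in[\lambda,\lambda^{-1}]$ with mean $1$.

Fix $\varepsilon\in(0,\frac12)$. Sums over $x,y$ run over $\varepsilon\mathbb Z^d$, and sums over $z$ run over $\varepsilon\mathbb Z^d\setminus\{0\}$. Put
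$$
a_{x,y}=\mathbf a(\{x/\varepsilon,y/\varepsilon\}),\qquad 
\kappa=\sum_{|z|\le1}|z/\varepsilon|^{-d},\qquad 
J_z=\frac{\varepsilon^d}{\kappa|z|^{d+2}} .
$$
Then
$$
J_z|z|^2=\frac1\kappa|z/\varepsilon|^{-d},\qquad 
\sum_{|z|\le\ell\varepsilon}|z/\varepsilon|^{-d}\asymp1+\ln\ell\quad(\ell\ge1),\qquad 
\kappa\asymp|\ln\varepsilon|, \tag{1}
$$
with constants depending only on $d$. For a bounded symmetric array $b$, define
$$
\delta_zg=g(\cdot+z)-g,\qquad L_bg(x)=\sum_zJ_z\,b_{x,x+z}\,\delta_zg(x).
$$
We write $\langle g,h\rangle=\varepsilon^d\sum_xg(x)h(x)$, $\|g\|^2=\langle g,g\rangle$ and $\|g\|_1=\varepsilon^d\sum_x|g(x)|$.

Given $f\in C_c^\infty(\mathbb R^d)$, we compare, on $\varepsilon\mathbb Z^d$, the lattice and continuum solutions
$$
u_t=e^{tL_a}f,\qquad \bar u_t=e^{t\Delta/(2d)}f .
$$
The constants $c,C>0$ depend only on $d,\lambda,f$.

### Known results

**Theorem A** (Bou-Rabee and Dario [1, Theorem 1.1]). *If the conductances are independent, then for all $T\ge0$ and $\varepsilon\in(0,\frac12)$,*
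$$
\mathbb E\exp\Big(\frac{|\ln\varepsilon|}{C^2(1+T)^2}\sup_{0\le t\le T}\|u_t-\bar u_t\|^2\Big)\le2 .
$$

Independently, Chen, Gu and Wang [2] treated the resolvent equation for $d>3$. They obtained the almost sure rate $|\ln\varepsilon|^{-\frac12+\frac{1+\gamma}{2(d-2)}}$ for every $\gamma>0$, using local correctors and a multiscale Poincaré inequality.

The simplest proof of Theorem A that I know is the corrector-free one in the revised version of [1]. It routes each jump of length at most $1$ along a nearest-neighbor path and collects the contributions into a random vector field. It then applies Hoeffding's inequality on every edge, sums the resulting Orlicz bounds, and concludes with an energy estimate.

The authors of [1] expect that duality improves the rate to $|\ln\varepsilon|^{-1}$, but do not prove this. They show by scaling that no better rate can hold for all $f$.

### What is new

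**Theorem 1.** *If the conductances are pairwise uncorrelated, then for all $\varepsilon\in(0,\frac12)$,*
$$
\mathbb E\exp\Big(\frac{|\ln\varepsilon|}{C^2}\,\sup_{t\ge0}\|u_t-\bar u_t\|^2\Big)\le2 .
$$

This contains Theorem A in every dimension. Section 2 gives the whole proof and uses no result of [1] or [2]. From [1] we keep the idea of comparing $u$ directly with $\bar u$ by an energy estimate, with the source split into a mean part and a centered part. Three observations replace the rest.

1. **No paths, vector field or nearest-neighbor coercivity.** The variance of each Fourier mode of the centered source is bounded by a multiple of the symbol of $L_1$. The dual energy norm divides by the same symbol, so the symbol cancels.

2. **No concentration inequality or Orlicz calculus.** Jumps shorter than $\ell$ lattice units contribute at most $C(1+\ln\ell)/\kappa$ to the squared error, in every environment. The other jumps contribute at most $C\ell^{-d}/\kappa$ on average. Markov's inequality with $\ell=e^s$ gives the Gaussian tail.

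3. **No lattice $L^2$ Taylor estimates.** The error is bounded in $L^1$, so a pointwise bound on the mean part of the source suffices.

Section 3 is not needed for Theorem 1. It uses the same lemma to prove, in expectation, the rate anticipated in [1].

**Theorem 2.** *If the conductances are pairwise uncorrelated, then for all $T\ge0$ and $\varepsilon\in(0,\frac12)$,*
$$
\mathbb E\sup_{0\le t\le T}\|u_t-\bar u_t\|\le\frac{C(1+T)}{|\ln\varepsilon|}.
$$

The cancellation in observation 1 is a Fourier form of Foster's identity for effective resistances [3]. Effective resistances play a similar role in graph sparsification [4], including under limited independence [5]. Treating small scales deterministically and large scales by moments also occurs, for spatial averages, in the corrector estimate of [2].

## 2. Proof of Theorem 1

Exchanging the two ends of each jump gives
$$
-\langle L_bg,h\rangle=\frac12\sum_zJ_z\langle b_{\cdot,\cdot+z}\,\delta_zg,\ \delta_zh\rangle. \tag{2}
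$$
Define the energy, its dual norm and the symbol by
$$
\mathcal E(h)=-\langle L_1h,h\rangle,\qquad 
\|v\|_*=\sup_{\mathcal E(h)\le1}\langle v,h\rangle,\qquad 
\psi(k)=\sum_zJ_z(1-\cos k\cdot z),
$$
where $h$ ranges over square-summable functions. Thus $L_1e^{ik\cdot x}=-\psi(k)e^{ik\cdot x}$.

Let $\hat v(k)=\varepsilon^{d/2}\sum_xv(x)e^{-ik\cdot x}$, and let $m$ be the uniform probability measure on $K=[-\pi/\varepsilon,\pi/\varepsilon]^d$. By Parseval's identity, $\mathcal E(h)=\int\psi|\hat h|^2dm$. Since $\psi>0$ on $K\setminus\{0\}$, Cauchy–Schwarz gives
$$
\|v\|_*^2\le\int\frac{|\hat v|^2}{\psi}\,dm. \tag{3}
$$

Let $V=L_a-L_1=L_{a-1}$. For $\ell\ge1$, write $V=V_{<\ell}+V_{\ge\ell}$, where the two parts contain the jumps with $|z|<\ell\varepsilon$ and $|z|\ge\ell\varepsilon$ respectively.

**Lemma.** *Let $g$ be a deterministic summable function with $\|\delta_zg\|\le M|z|$ for all $z$. Then*
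$$
\|V_{<\ell}\,g\|_*^2\le\frac{CM^2(1+\ln\ell)}{\kappa}\quad\text{in every environment},\qquad 
\mathbb E\|V_{\ge\ell}\,g\|_*^2\le\frac{CM^2}{\kappa\,\ell^{d}} .
$$

*Proof.* We have $|a-1|\le\lambda^{-1}$ and, by (1), $J_z\|\delta_zg\|^2\le M^2\kappa^{-1}|z/\varepsilon|^{-d}$. Cauchy–Schwarz in (2) gives
$$
\|V_{<\ell}\,g\|_*^2\le\lambda^{-2}\sum_{|z|<\ell\varepsilon}J_z\|\delta_zg\|^2,
$$
and the first bound follows from (1).

For the second bound, group the terms by unordered pairs:
$$
\widehat{V_{\ge\ell}\,g}(k)=\varepsilon^{d/2}\sum_{\{x,y\}:\,|x-y|\ge\ell\varepsilon}(a_{x,y}-1)\,J_{y-x}\,\big(g(y)-g(x)\big)\big(e^{-ik\cdot x}-e^{-ik\cdot y}\big).
$$
The series converges absolutely, and its terms are centered and uncorrelated. Hence
$$
\mathbb E\big|\widehat{V_{\ge\ell}\,g}(k)\big|^2
\le\lambda^{-2}\sum_{|z|\ge\ell\varepsilon}J_z\|\delta_zg\|^2\cdot J_z(1-\cos k\cdot z)
\le\frac{M^2}{\lambda^2\kappa\,\ell^d}\,\psi(k). \tag{4}
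$$
Divide by $\psi(k)$, integrate, and use (3). ∎

**Step 1: the continuum solution.** Symmetry under reflections and permutations of the coordinates gives $\sum_{|z|\le1}J_z(k\cdot z)^2=|k|^2/d$. We use $|1-\cos s-s^2/2|\le|s|^3$ for the jumps with $|z|\le1$, and $1-\cos s\le2|s|^{3/2}$ for the others. For every $k\in\mathbb R^d$, this gives
$$
\Big|\psi(k)-\frac{|k|^2}{2d}\Big|
\le|k|^3\sum_{|z|\le1}J_z|z|^3+2|k|^{3/2}\sum_{|z|>1}J_z|z|^{3/2}
\le\frac C\kappa\big(|k|^3+|k|^{3/2}\big). \tag{5}
$$

Write $\bar u_t(x)=\int_{\mathbb R^d}\Phi(k)e^{ik\cdot x-t|k|^2/(2d)}dk$, where $\Phi$ is a Schwartz function, and set
$$
H(t)=\int_{\mathbb R^d}\big(|k|^3+|k|^{3/2}\big)e^{-t|k|^2/(2d)}|\Phi(k)|\,dk .
$$
Then $\int_0^\infty H\,dt=2d\int(|k|+|k|^{-1/2})|\Phi|\,dk<\infty$.

We also have $\|u_t\|_1+\|\bar u_t\|_1\le C$, because $e^{tL_a}$ is a symmetric stochastic matrix and $\bar u_t$ is an average of translates of $f$. Let $r_t=L_1\bar u_t-\partial_t\bar u_t$. From (5) and $2-2\cos k\cdot z\le|k|^2|z|^2$ we obtain
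$$
\|r_t\|_\infty\le\frac{CH(t)}\kappa,\qquad 
\|\delta_z\bar u_t\|^2=\langle\bar u_t,\delta_{-z}\delta_z\bar u_t\rangle\le C\|\delta_{-z}\delta_z\bar u_t\|_\infty\le CH(t)|z|^2. \tag{6}
$$

**Step 2: the energy estimate.** The error $w=u-\bar u$ satisfies
$$
\partial_tw=L_aw+V\bar u+r,\qquad w_0=0. \tag{7}
$$
Test this equation against $w$. By (2), $a\ge\lambda$ and (6),
$$
\frac12\frac d{dt}\|w\|^2
\le-\lambda\mathcal E(w)+\|V\bar u\|_*\,\mathcal E(w)^{1/2}+\|r\|_\infty\|w\|_1
\le\frac{\|V\bar u\|_*^2}{4\lambda}+\frac{CH}\kappa .
$$
Now integrate in time, split $V=V_{<\ell}+V_{\ge\ell}$, and apply the Lemma to $\bar u_t$ with $M^2=CH(t)$. For $X=\sup_{t\ge0}\|w_t\|$ and every $\ell\ge1$, we get
$$
\kappa X^2\le C_0(1+\ln\ell+Y_\ell),\qquad \mathbb EY_\ell\le\ell^{-d}.
$$
Here $Y_\ell=c\kappa\int_0^\infty\|V_{\ge\ell}\,\bar u_t\|_*^2\,dt$, and $c,C_0$ depend only on $d,\lambda,f$.

**Step 3: the tail.** Take $\ell=e^s$ with $s\ge0$. By Markov's inequality,
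$$
\mathbb P\big[\kappa X^2/C_0>2+s\big]\le\mathbb P[Y_\ell>1]\le e^{-s}.
$$
So $\kappa X^2/C_0-2$ is stochastically dominated by a standard exponential variable, and
$$
\mathbb E\exp\Big(\frac{\kappa X^2}{5C_0}\Big)\le\frac54\,e^{2/5}<2 .
$$
Since $\kappa\ge c|\ln\varepsilon|$, this proves Theorem 1, and with it Theorem A. ∎

## 3. A complement: the rate $|\ln\varepsilon|^{-1}$

To prove Theorem 2 we apply the Lemma twice, once to the source and once to the solution of a dual problem. Each application gives a factor $\kappa^{-1/2}$. We use three classical devices, all written out below: Aubin–Nitsche duality [6], exponential weights as in Combes–Thomas [7], and Wheeler's elliptic projection [8].

**Step 0: preparation.** The jumps with $|z|>1$ contribute to $L_a$ an operator of norm at most $2\lambda^{-1}\sum_{|z|>1}J_z\le C/\kappa$. By Duhamel's formula, deleting them changes $u_t$ by at most $Ct/\kappa$ in norm.

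We therefore set $J_z=0$ for $|z|>1$ throughout this section, and redefine $L_b,V,\mathcal E,\psi,\|\cdot\|_*,u,w,r$ accordingly. The Lemma and (2)–(7) hold with the same proofs, and now $\sum_zJ_z|z|^2=1$. Note that $V_{\ge1}=V$.

We need a lower bound on the symbol:
$$
1+\psi(k)\ge c(1+|k|)^{3/2}\qquad(k\in K). \tag{8}
$$
It suffices to consider $|k|\ge1$. Keep only the jumps with $|z|\le\max(\varepsilon,1/|k|)$. They satisfy $|k\cdot z|\le\pi$, so $1-\cos k\cdot z\ge c(k\cdot z)^2$. By symmetry and (1),
$$
\psi(k)\ge\frac{c|k|^2}{\kappa}\Big(1+\ln_+\frac1{\varepsilon|k|}\Big)\ge\frac{c|k|^2}{1+\ln|k|}.
$$
The last inequality uses $|\ln\varepsilon|\le\ln|k|+\ln_+\frac1{\varepsilon|k|}$. This proves (8).

Let $R=(1-L_a)^{-1}$ and $\bar R=(1-L_1)^{-1}$. Fix a partition of unity $\chi_j=\chi(\cdot-j)$, $j\in\mathbb Z^d$, with $0\le\chi\in C_c^\infty(\mathbb R^d)$. Let $B_0$ be a ball containing the closed $1$-neighborhood of $\operatorname{supp}\chi$, and let $B_j=j+B_0$. Then $V(\chi_jh)$ is supported in $B_j$ for every $h$.

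**Step 1: the dual problem.** We claim that, for every $j$,
$$
Z_j:=\sup_{\|h\|\le1}\|V(\chi_j\bar Rh)\|_*\qquad\text{satisfies}\qquad\mathbb EZ_j^2\le C/\kappa. \tag{9}
$$

For $n\ge0$, let $P_n$ be the Fourier projection onto $\{k\in K:2^n\le1+|k|<2^{n+1}\}$, and let $S_n=\chi_j\bar RP_n$. Then
$$
\delta_zS_n=\chi_j(\cdot+z)\,\delta_z\bar RP_n+(\delta_z\chi_j)\,\bar RP_n .
$$
Each term is a Fourier multiplier $\mu$ followed by multiplication by a function $\zeta$. By (8), $\|\zeta\|_\infty\|\mu\|_\infty\le C2^{-n/2}|z|$ in both cases.

The squared Hilbert–Schmidt norm of such an operator is $\sum_x\zeta(x)^2\int|\mu|^2dm$. Here $\zeta$ is supported on at most $C\varepsilon^{-d}$ sites, and $\mu$ on a set of $m$-measure at most $C(2^n\varepsilon)^d$. Therefore
$$
\|\delta_zS_n\|_{\rm op}^2\le C2^{-n}|z|^2,\qquad\|\delta_zS_n\|_{\rm HS}^2\le C2^{nd-n}|z|^2 .
$$

Let $(h_\alpha)$ be an orthonormal basis of $L^2(\varepsilon\mathbb Z^d)$, and put $M_\alpha^2=\varepsilon^{-2}\sum_{p=1}^d\|\delta_{\varepsilon e_p}S_nh_\alpha\|^2$, where $e_p$ are the coordinate vectors. The triangle and Cauchy–Schwarz inequalities give $\|\delta_zS_nh_\alpha\|\le M_\alpha|z|$. The Hilbert–Schmidt bound gives $\sum_\alpha M_\alpha^2\le C2^{nd-n}$. The Lemma with $\ell=2^n$ now yields
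$$
\mathbb E\sup_{\|h\|\le1}\|VS_nh\|_*^2
\le2\,\mathbb E\sup_{\|h\|\le1}\|V_{<\ell}S_nh\|_*^2+2\sum_\alpha\mathbb E\|V_{\ge\ell}S_nh_\alpha\|_*^2
\le\frac{C(1+n)2^{-n}}\kappa .
$$
Taking square roots and summing over $n$ proves (9).

**Step 2: a local source.** Let $g=\chi_i\varphi$ be deterministic, with $\|\delta_zg\|\le M|z|$ for all $z$. We claim that
$$
\rho:=RVg\qquad\text{satisfies}\qquad\mathbb E\|\rho\|\le CM/\kappa. \tag{10}
$$

Since $(1-L_1)\rho=Vg+V\rho$, we have $\rho=\bar RVg+\bar RV\rho$. For the first term, (4) with $\ell=1$ and (8) give
$$
\mathbb E\|\bar RVg\|^2\le\frac{CM^2}\kappa\int(1+|k_1|)^{-3/2}\,dm\le\frac{CM^2\varepsilon}{\kappa}\le\frac{CM^2}{\kappa^2}.
$$

For the second term, fix $j$ and put
$$
D=\operatorname{dist}(B_i,B_j),\qquad \eta=\exp\big(-\lambda\min\{\operatorname{dist}(\cdot,B_j),D\}\big).
$$
Then $\eta=1$ on $B_j$ and $\eta=e^{-\lambda D}$ on $B_i$. Since $4\sinh^2(s/2)\le2s^2$ for $|s|\le1$, we also have
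$$
(\delta_z\eta)^2\le2\lambda^2|z|^2\,\eta\,\eta(\cdot+z)\qquad(|z|\le1).
$$
Insert the identity
$$
\delta_z\rho\;\delta_z(\eta^2\rho)=\big(\delta_z(\eta\rho)\big)^2-\rho\,\rho(\cdot+z)\,(\delta_z\eta)^2
$$
into (2). Because $\sum_zJ_z|z|^2=1$, this gives $-\langle L_a\rho,\eta^2\rho\rangle\ge\lambda\mathcal E(\eta\rho)-\|\eta\rho\|^2$. The function $(1-L_a)\rho=Vg$ is supported in $B_i$, so
$$
\lambda\mathcal E(\eta\rho)\le\langle Vg,\eta^2\rho\rangle=e^{-\lambda D}\langle Vg,\eta\rho\rangle\le e^{-\lambda D}\|Vg\|_*\,\mathcal E(\eta\rho)^{1/2}.
$$
Consequently, for $\|h\|\le1$,
$$
|\langle\rho,V(\chi_j\bar Rh)\rangle|=|\langle\eta\rho,V(\chi_j\bar Rh)\rangle|\le Ce^{-\lambda|i-j|}\,Z_j\,\|Vg\|_* .
$$
Sum over $j$ and take the supremum over $h$:
$$
\|\bar RV\rho\|\le C\sum_je^{-\lambda|i-j|}\,Z_j\,\|Vg\|_* .
$$
By Cauchy–Schwarz, (9) and the Lemma with $\ell=1$, the right side has expectation at most $CM/\kappa$. This proves (10).

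**Step 3: the heat equation.** For a Schwartz function $\varphi$, apply (10) to each $\chi_i\varphi$ and sum over $i$:
$$
\mathbb E\|RV\varphi\|\le\frac C\kappa\sum_i\sup_{B_i}\big(|\varphi|+|\nabla\varphi|\big).
$$
The sum on the right is bounded uniformly over all translates of $f$ and of $\Delta f/(2d)$. The functions $\bar u_t$ and $\partial_t\bar u_t$ are averages of such translates. Hence $\rho_t:=RV\bar u_t$ satisfies
$$
\mathbb E\|\rho_t\|+\mathbb E\|\partial_t\rho_t\|\le C/\kappa\qquad(t\ge0).
$$

Next, regard $r_0=L_1f-\Delta f/(2d)$ as a function on $\mathbb R^d$. It is bounded by $C/\kappa$ by (5), and it now vanishes outside a fixed ball. Since $r_t$ is an average of its translates, $\|r_t\|\le C/\kappa$.

Finally, let $\theta_t=w_t-\rho_t$. From (7) and $L_a\rho=\rho-V\bar u$,
$$
\partial_t\theta=L_a\theta+r+\rho-\partial_t\rho,\qquad\theta_0=-\rho_0 .
$$
The semigroup $e^{tL_a}$ is a contraction, so Duhamel's formula gives
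$$
\sup_{0\le t\le T}\|w_t\|\le2\|\rho_0\|+\int_0^T\big(\|r_t\|+\|\rho_t\|+2\|\partial_t\rho_t\|\big)\,dt .
$$
The right side has expectation at most $C(1+T)/\kappa$. This proves Theorem 2. ∎
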